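# Intersection torsion and analytic torsion of conical spaces via the spherical suspension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Cheeger–Müller theorem of Hartmann and Spreafico for a space with a conical singularity. It covers both middle perversities and every warping function, needs no Witt condition, and gives the anomaly explicitly. The anomaly is read off from the spherical suspension of the link, whose eigenvalues split into linear factors. In odd dimension we recover their formula. In even dimension their statement omits a term coming from the integral homology of the link; we prove the corrected statement and show by an example that the term is needed.

**Contents.** 1. Introduction. Part I: §§2–3, torsion and intersection chains. Part II: §§4–6, the suspension. Part III: §§7–10, spaces with conical singularities. Appendix A: zeta regularisation.

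## 1. Introduction

How much spectral analysis does it take to compare the analytic and the combinatorial torsion of a space with a conical point? On a closed manifold the two agree, by the theorem of Cheeger [C1] and Müller [Mü]. Cheeger's $L^2$ theory [C2, C3] and Dar's intersection torsion [Da] give the comparison a meaning on conical spaces.

On the analytic side, the torsion of a bounded cone was computed from uniform asymptotics of Bessel functions [Ve, HS1]. Part of the answer was then identified [MV, HS1] with the boundary anomaly of Brüning and Ma [BM]. Lesch [Le] extended Vishik's glueing formula [Vi] to singular spaces. By different methods, Ludwig [Lu] proved a conical Cheeger–Müller theorem using the Witten deformation, and Albin, Rochon and Sher [ARS] treated wedges with acyclic links by degeneration. On the combinatorial side, Hartmann and Spreafico [HS] gave the intersection complex an integral basis. They combined it with a singular Sturm–Liouville theory, WKB expansions, a decomposition theorem for double zeta functions, and the results of [BM] and [Le], to obtain the theorem considered here.

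Our aim is to prove that theorem without this machinery. Write $X=C\cup_W Y$, with $C$ the cone over $W$, and let $\delta$ be the logarithm of the ratio of the two torsions. Two copies of $X$ can be reassembled into the smooth double $2Y$ and the suspension $\Sigma=C\cup_WC$, and we show that
$$2\delta(X)=\delta(\Sigma)+\delta(2Y)=\delta(\Sigma).$$
We are free to give $\Sigma$ the metric $dx^2+\sin^2\!x\,\tilde g$. This space has no boundary, its spectrum is elementary, and its torsion telescopes.

Part I fixes the combinatorial definitions, which are those of [HS].

Part II computes both torsions of $\Sigma$. The separation of variables and the facts about closed extensions and $L^2$ cohomology are Cheeger's; we include their short proofs. The computation extends to an arbitrary link the one known for lens spaces and spheres [Ra, WY]. The suspension was used for the combinatorial torsion in [HS0].

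Part III reduces $X$ to $\Sigma$, much as [C1] and [Mü] reduce a manifold to a sphere. One scaling estimate shows that the warping function is irrelevant; compare [MV, MaV], where such invariance comes from a full construction of the heat kernel. For the glueing formula we give a condensed version of the argument of Vishik and Lesch. The result is Theorem 10.1, and Remark 10.2 explains the correction in even dimension.

No result of [HS] or [Le] is assumed. Besides standard elliptic theory and finite propagation speed, the proof of Theorem 10.1 quotes only the Cheeger–Müller theorem for closed manifolds.

# PART I

## 2. Preliminaries on torsion

### 2.1. R torsion

Let $K$ be a finite cochain complex of Euclidean spaces. The canonical isomorphism $\det K\cong\det H(K)=\bigotimes_q(\det H^q(K))^{(-1)^q}$ gives a norm $\|\cdot\|_K$ on $\det H(K)$. For a quasi-isomorphism $\phi:F\to K$ of such complexes put
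$$\tau(\phi)=\|\sigma\|_F\,/\,\|\phi_*\sigma\|_K,\qquad 0\ne\sigma\in\det H(F).$$
If $F$ has zero differential, this is the R torsion of the chain complex dual to $K$, for the homology basis $\mathsf h$ dual to an orthonormal basis of $F$. We use three standard facts [Mi, C1].

**(T1)** Up to inversion, $\tau(\phi)$ is the torsion of the acyclic mapping cone of $\phi$. It is therefore continuous in $\phi$ and in the two differentials.

**(T2)** If the inner products vary, with derivatives $\langle B_F\cdot,\cdot\rangle$ and $\langle B_K\cdot,\cdot\rangle$, then $\log\tau(\phi)$ has derivative $\frac12(\operatorname{Str}B_F-\operatorname{Str}B_K)$.

**(T3)** Suppose $F$ has zero differential and $K$ is dual to a free $\mathbb Z$-complex with integral bases. Let $\mathsf n_q$ be an integral basis of $H_q$ modulo its torsion subgroup $TH_q$. Then
$$\tau=\prod_q\big(|\det(\mathsf h_q/\mathsf n_q)|\cdot\#TH_q\big)^{(-1)^q}.$$

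### 2.2. Analytic torsion

Consider a Hilbert complex [BL] whose Laplacian $\Delta$ has discrete spectrum with polynomially bounded counting function, and put $\mathcal H=\ker\Delta$. Its torsion zeta function is
$$\mathfrak t(s)=\frac12\sum_q(-1)^qq\,\zeta(s,\Delta^{(q)})=-\frac12\sum_q(-1)^q\sum_\lambda\lambda^{-s},\tag{2.1}$$
where $\lambda$ runs over the positive eigenvalues of $d^\dagger d$ in degree $q$. We say that the torsion *exists* if $\mathfrak t$ continues meromorphically to $\operatorname{Re}s>-\frac14$ and is regular at $0$. In that case $\log T=\mathfrak t'(0)$.

The numbers $\lambda$ are the min-max values of
$$\|d\omega\|^2/\|[\omega]\|^2,\qquad[\omega]\in\operatorname{dom}d/\ker d,\tag{2.2}$$
with the quotient norm in the denominator [Do]. So passing to an equivalent inner product changes them by bounded factors, and it does not change $\dim\mathcal H$.

Given a quasi-isomorphism $\mathcal A$ from the span of the eigenforms to a complex $K$ as above, put
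$$\delta=\log T-\log\tau(\mathcal A|_{\mathcal H}).$$
Let $F_a$ be the span of the eigenforms with eigenvalue at most $a$, and let $T_{>a}$ be the torsion formed with the other eigenvalues. The analytic torsion of the finite complex $F_a$ is $\tau(\mathcal H\subset F_a)$, so
$$\delta=\log T_{>a}-\log\tau(\mathcal A|_{F_a}).\tag{2.3}$$

**Theorem 2.1** ([C1, Mü]). *For a closed oriented Riemannian manifold with a flat orthogonal bundle, and $\mathcal A$ the integration over a smooth triangulation, $\delta=0$.*

## 3. Intersection chains of spaces with conical singularities

Let $(W,\tilde g)$ be a closed connected oriented Riemannian manifold of dimension $m=2p$ or $m=2p-1$, with $p\ge1$, and put $n=m+1$. A tilde marks operators on $W$. Let $C=(0,l]\times W$, completed by a tip at $x=0$, and let $Y$ be a compact oriented manifold with boundary $W$. We consider the spaces $Z=P_1\cup_WP_2$ with $P_i\in\{C,Y\}$, namely
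$$X=C\cup_WY,\qquad\Sigma=C\cup_WC,\qquad2Y=Y\cup_WY.$$

A smooth metric on the regular part of $Z$ is *admissible* if near each tip it equals
$$dx^2+x^2H(x)^2\tilde g,\qquad H>0\text{ smooth up to }x=0,\quad H(0)=1.$$
This includes the metrics of [HS]. After reparametrising away from the tip we may take $l=\pi/2$, so that the regular part of $\Sigma$ is $(0,\pi)\times W$.

A representation $\rho:\pi_1(X)\to O(k)$ gives a flat bundle $E$, which is trivial on $C$ because the completed cone is contractible. It induces flat bundles on $\Sigma$ and $2Y$.

Let $\mathfrak p$ be the lower middle perversity $\mathfrak m$ or the upper one $\mathfrak m^c$. Put
$$r=p\ \text{ if }m=2p\text{ and }\mathfrak p=\mathfrak m,\qquad r=p-1\ \text{ otherwise.}$$
Fix a smooth triangulation $(M,N)$ of $(Y,W)$. Let $G\subset\mathsf C_\bullet(N;\mathbb Z)$ be the subcomplex consisting of the cycles of degree $r+1$ and all chains of higher degree. Thus $H_q(G)=H_q(W;\mathbb Z)$ for $q>r$, and $H_q(G)=0$ otherwise. The intersection chain complexes are
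$$\mathsf I(Y)=\mathsf C_\bullet(M;E),\qquad\mathsf I(C)=\big(\mathsf C_\bullet(N;\mathbb Z)\oplus cG\big)\otimes\mathbb R^k,\qquad\partial(cz)=z-c\,\partial z,$$
where $cz$ is the cone on $z$. The complex $\mathsf I(Z)$ is the sum of $\mathsf I(P_1)$ and $\mathsf I(P_2)$ with the chains of $N$ identified.

The preferred bases consist of the cells and the cones on a $\mathbb Z$-basis of $G$, tensored with orthonormal frames. Let $K(P)$, $K(Z)$ and $K(W)$ be the dual complexes, with the dual bases declared orthonormal. Let $K(P,W)$ be the kernel of the restriction $K(P)\to K(W)$.

Finally, let $b_q$ be the Betti numbers of $W$, and put
$$O_q=\#TH_q(W;\mathbb Z),\qquad R_q=|\det(\mathsf h_q/\mathsf n_q)|,$$
where $\mathsf h_q$ is dual to an orthonormal basis of harmonic $q$-forms on $W$. Poincaré duality gives
$$b_q=b_{m-q},\qquad R_qR_{m-q}=1,\qquad O_q=O_{m-1-q}.\tag{3.1}$$

# PART II

## 4. Analysis on the spherical suspension

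On $Z$, let $d$ be the maximal closed extension of the exterior derivative if $\mathfrak p=\mathfrak m$, and the minimal one if $\mathfrak p=\mathfrak m^c$. Its domain is the same for all admissible metrics. Its analytic torsion is denoted $T_{\mathfrak p}(Z)$.

In this section $k=1$ and $\Sigma$ has the metric $dx^2+\sin^2\!x\,\tilde g$. If $\varphi$ is a unit $q$-form on $W$, both $f(x)\varphi$ and $f(x)\,dx\wedge\varphi$ have squared norm
$$\int_0^\pi f^2\sin^\kappa\!x\,dx,\qquad\kappa=m-2q.$$
The Hodge decomposition of $W$ splits $d_{\min}$ and $d_{\max}$ into orthogonal sums of *modes* of two kinds.

- A harmonic $q$-form $\varphi$ gives the *harmonic mode* $\{f\varphi\}\to\{g\,dx\wedge\varphi\}$.
- A coexact $q$-form $\varphi$ with $\tilde\Delta\varphi=\lambda\varphi$ gives the *coexact mode*
$$\{f\varphi\}\to\{f_1\,\tilde d\varphi+f_2\,dx\wedge\varphi\}\to\{g\,dx\wedge\tilde d\varphi\}.$$

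For a coexact mode put
$$\alpha=\alpha_q=q+\tfrac{1-m}2,\qquad\mu=\sqrt{\lambda+\alpha^2}.$$
The Hodge star reverses each mode. It replaces $\kappa$ by $-\kappa$ for harmonic modes, and $(\mu,\alpha)$ by $(\mu,-\alpha)$ for coexact modes.

Let $Q=\tilde d^\dagger\tilde\Delta^{-1}$, with $Q=0$ on harmonic forms. Let it act on each slice $\{x\}\times W$, anticommuting with $dx\wedge$. Then $Q$ is bounded, and $dQ+Qd=1$ on the sum of the coexact modes.

**Lemma 4.1.** *We have $d_{\min}=d_{\max}$ on every mode except the harmonic modes with $\kappa=0$.*

*Proof.* The Hodge star turns the adjoint of a differential into a differential of the reversed mode. So it suffices to treat $\omega=f\varphi\in\operatorname{dom}d_{\max}$, in a coexact mode or in a harmonic mode with $\kappa\ge1$.

In the first case $\|d\omega\|^2\ge\lambda\|\omega/\sin x\|^2$. Hence cutoffs $\chi\to1$ with $|\chi'|\le\mathrm{const}/\sin x$ give $\chi\omega\to\omega$ in the graph norm. In the second case we may truncate $f$ and assume it bounded. Then we use logarithmic cutoffs, for which $\int\chi'^2\sin^\kappa\!x\,dx\to0$. ∎

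On the exceptional modes, $d_{\max}$ gives the Neumann condition on $f$ and $d_{\min}$ gives the Dirichlet condition. These are the conditions imposed in [HS] for $\mathfrak m$ and $\mathfrak m^c$, so our Hilbert complexes are the ones used there.

**Proposition 4.2.** *(a) A coexact mode has no harmonic forms. Its eigenvalues in the lowest and in the highest degree are, respectively,*
$$(\mu+j+\alpha)(\mu+j+1-\alpha)\quad\text{and}\quad(\mu+j-\alpha)(\mu+j+1+\alpha),\qquad j\ge0.$$

*(b) A harmonic mode has the positive eigenvalues $j(j+|\kappa|)$, $j\ge1$, in both degrees. Its harmonic forms are spanned by $\varphi$ if $q\le r$, and by $\sin^{|\kappa|}\!x\,dx\wedge\varphi$ if $q>r$.*

*Proof.* On $f\varphi$ the Laplacian acts by
$$Lf=-f''-\kappa\cot x\,f'+\lambda f/\sin^2x.$$
If $\gamma(\gamma-1+\kappa)=\lambda$ and $f_j=\sin^\gamma\!x\,\cos^j\!x$, then
$$Lf_j=(\gamma+j)(\gamma+j+\kappa)f_j-j(j-1)f_{j-2}.$$
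Take $\gamma=\mu+\alpha$ in a coexact mode, where $\kappa=1-2\alpha$. Take $\gamma=\lambda=0$ in a harmonic mode with $\kappa\ge1$.

The forms $f_j\varphi$, $d(f_j\varphi)$ and $(Lf_j)\varphi$ are square integrable, so $f_j\varphi\in\operatorname{dom}\Delta$ by Lemma 4.1. The $f_j$ span a dense subspace, by density of the polynomials in $\cos x$. Since $L$ is self-adjoint and triangular on them, its diagonal entries form the whole spectrum.

The Hodge star gives the highest degree in (a) and the case $\kappa\le-1$ in (b). Coexact modes are acyclic because of $Q$. A harmonic form in a harmonic mode is a multiple of $\varphi$ or of $\sin^{-\kappa}\!x\,dx\wedge\varphi$, and for $\kappa\ne0$ exactly one of these is square integrable. The case $\kappa=0$ is the Neumann or Dirichlet problem on $[0,\pi]$. ∎

By Weyl's law on $W$, this spectrum is discrete with polynomially bounded counting function.

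## 5. De Rham maps and Ray–Singer intersection torsion

Let $\Omega(Y)$ be the smooth $E$-valued forms on $Y$. Let $\Omega(C)$ be the smooth forms on $(0,l]\times W$ that lie in $\operatorname{dom}d$ near the tip. Let $\Omega(P,W)$ be the kernel of the pull-back $\omega\mapsto\omega|_W$. Let $\Omega(Z)\subset\operatorname{dom}d$ consist of the pairs in $\Omega(P_1)\oplus\Omega(P_2)$ with equal pull-backs.

On $Y$, the map $\mathcal A:\Omega(Y)\to K(Y)$ is integration. On $C$, let $\Pi$ be the projection onto the harmonic forms of $W$ of degree $>r$, and put
$$J\omega=Q(\omega|_W)+\int_0^l\Pi(\iota_{\partial_x}\omega)\,dx.$$
A harmonic mode with $q>r$ has $\kappa\le0$, so the integral converges. In such a mode the coefficient $f$ vanishes at $0$: by square integrability if $\kappa\le-1$, and by the Dirichlet condition if $\kappa=0$. Therefore
$$\tilde dJ\omega+Jd\omega=\omega|_W\qquad\text{in degrees }>r.$$
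It follows that
$$\mathcal A\omega(y)=\int_y\omega|_W,\qquad\mathcal A\omega(cz)=\int_zJ\omega$$
defines a chain map $\Omega(C)\to K(C)$ compatible with restriction to $W$.

**Proposition 5.1.** *For every admissible metric, the maps $\mathcal H\subset\Omega(Z)\xrightarrow{\ \mathcal A\ }K(Z)$ are quasi-isomorphisms.*

*Proof.* For $\mathcal A$, apply the five lemma to
$$0\to\Omega(P_1,W)\oplus\Omega(P_2,W)\to\Omega(Z)\to\Omega(W)\to0.$$
By the usual de Rham theorem, only $\Omega(C,W)\to K(C,W)$ has to be checked.

The coexact part of $\Omega(C,W)$ is contracted by $Q$. In a harmonic mode $f(l)=0$, so $f\mapsto f'$ is injective, and the only candidate primitive of $g$ is $f(x)=-\int_x^lg$.

- If $q\le r$, then $\kappa\ge0$ and $x^{\kappa/2}|f(x)|\le\int_0^ly^{\kappa/2}|g(y)|\,dy$. So $f$ lies in the domain.
- If $q>r$, we need $f(0)=0$, that is, $\int_0^lg=0$. This also suffices, since then $f(x)=\int_0^xg$ obeys the same bound.

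Thus $J$ identifies the cohomology of $\Omega(C,W)$ with $H^{>r}(W;\mathbb R^k)$, shifted by one degree. This is the cohomology of $K(C,W)=\operatorname{Hom}(cG,\mathbb R^k)$.

Next we show that $\Omega(Z)\subset\operatorname{dom}d$ is a homotopy equivalence. The claim does not involve the metric, so take one that is a product near $W$. The operator $e^{-\Delta}$ maps into $\Omega(Z)$ and is homotopic to the identity through $d^\dagger\Delta^{-1}(1-e^{-\Delta})$. This homotopy preserves $\Omega(Z)$ by elliptic regularity. Near $W$, one applies regularity for the absolute and relative boundary problems to the even and odd parts under reflection.

So $d$ has finite dimensional cohomology, hence closed range, and the Hodge decomposition finishes the proof. ∎

**Definition 5.2.** The *Ray–Singer intersection torsion* is $I^{\mathfrak p}\tau_{RS}(Z)=\tau(\mathcal A|_{\mathcal H})$. We put
$$\delta(Z)=\log T_{\mathfrak p}(Z)-\log I^{\mathfrak p}\tau_{RS}(Z).$$

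This agrees with the definition in [HS]. There, as in [RS], a harmonic form $\omega$ is sent to the Poincaré dual of $\star\omega$, which takes an orthonormal basis to its dual basis under integration. On the cohomology of $X$ our $\mathcal A$ is ordinary integration: cycles of degree $\le r+1$ lie in $Y$, and classes of higher degree have representatives vanishing on $C$.

## 6. The two torsions of the suspension

Let $m=2p$. With $\mu$ running over the coexact modes of degree $q$, put
$$\Lambda_q=\frac d{ds}\Big|_{s=0}\sum_\mu\big[(\mu-\alpha_q)^{-s}-(\mu+\alpha_q)^{-s}\big].$$
This is the meaning given in [HS2, §2] to the divergent series $\sum_\mu\log\frac{\mu+\alpha_q}{\mu-\alpha_q}$ of [HS]. Define
$$A_{\mathrm{comb},\mathfrak p}(W)=-\sum_{q=0}^r(-1)^q\log(R_qO_q),$$
$$A_{\mathrm{analy}}(W)=\sum_{q=0}^{p-1}(-1)^{q+1}b_q\log(2p-2q-1)!!+\frac12\sum_{q=0}^{p-1}(-1)^q\Lambda_q+\frac14\chi(W)\log2.$$
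For either parity of $m$, set
$$A(W)=\begin{cases}A_{\mathrm{comb},\mathfrak p}(W)+A_{\mathrm{analy}}(W),&m=2p,\\[2pt]\frac{(-1)^p}2\log O_{p-1},&m=2p-1.\end{cases}$$

**Theorem 6.1.** *For the metric $dx^2+\sin^2\!x\,\tilde g$, the analytic torsion of $\Sigma$ exists and $\delta(\Sigma)=2kA(W)$.*

*Proof.* The bundle is trivial on $\Sigma$, so we may take $k=1$.

*The intersection torsion.* The integral homology of $\mathsf I(\Sigma)$ consists of $H_q(W;\mathbb Z)$ in degree $q$ for $q\le r$, and in degree $q+1$ for $q>r$. The latter copies are given by suspending cycles.

Let $v_q=\int_0^\pi\sin^{|\kappa|}\!x\,dx$. Both kinds of harmonic forms in Proposition 4.2(b) have squared norm $v_q$. Their periods are those of $\varphi$ for the first kind and those of $v_q\varphi$ for the second. So (T3) gives
$$\log I^{\mathfrak p}\tau_{RS}(\Sigma)=\Big(\sum_{q\le r}-\sum_{q>r}\Big)(-1)^q\log(R_qO_q)+\frac12\sum_{q=0}^m(-1)^qb_q\log v_q.\tag{6.1}$$

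*The case $m=2p-1$.* By (3.1), everything in (6.1) cancels except $(-1)^{p-1}\log O_{p-1}$. By Lemma 4.1, $\star$ commutes with $\Delta$. It matches the terms $q$ and $n-1-q$ in the last sum of (2.1), which have opposite signs. Hence $\mathfrak t\equiv0$, and the claim follows.

*The case $m=2p$.* Put $\nu=\mu+j+\frac12$. The eigenvalues in Proposition 4.2(a) are $\nu^2-(\alpha-\frac12)^2$ and $\nu^2-(\alpha+\frac12)^2$. By Lemmas A.1 and A.2, their zeta functions are regular at $0$, and in computing the derivative there we may replace each eigenvalue by its two linear factors.

So the coexact modes of degree $q$ contribute to $\mathfrak t'(0)$ the derivative at $0$ of
$$\frac{(-1)^q}2\sum_{\mu,\,j}\Big[(\mu+j-\alpha)^{-s}-(\mu+j+1-\alpha)^{-s}+(\mu+j+1+\alpha)^{-s}-(\mu+j+\alpha)^{-s}\Big].$$
The sum over $j$ telescopes, and the contribution is $\frac12(-1)^q\Lambda_q$. The degrees $q$ and $m-1-q$ contribute equally.

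For a harmonic mode, apply Lemma A.1 with $\nu=j+|\kappa|/2$. Since $\zeta_R'(0)=-\frac12\log2\pi$, the function $\sum_{j\ge1}(j(j+|\kappa|))^{-s}$ has derivative $\log(|\kappa|!/2\pi)$ at $0$. Altogether,
$$\log T_{\mathfrak p}(\Sigma)=\sum_{q=0}^{p-1}(-1)^q\Lambda_q+\frac12\sum_{q=0}^m(-1)^qb_q\log\frac{2\pi}{|\kappa|!}.\tag{6.2}$$

By (3.1), $\sum_{q=0}^m(-1)^q\log(R_qO_q)=0$. So the first term of (6.1) equals $-2A_{\mathrm{comb},\mathfrak p}(W)$. Wallis' formula gives, with $(-1)!!=1$,
$$\frac{2\pi}{|\kappa|!\,v_q}=\frac2{\big((|\kappa|-1)!!\big)^2}.$$
Subtracting (6.1) from (6.2) now gives $2A(W)$. ∎

As a check, for $W=S^2$ we find $\Lambda_0=\log2\pi$, and (6.2) gives the known value $T(S^3)=2\pi^2$.

# PART III

## 7. Analysis on a space with conical singularities

Let $D=d+d^\dagger$. Multiplication by a Lipschitz function $\chi$ preserves its domain, and $\|[D,\chi]\|\le\|d\chi\|_\infty$. So $e^{isD}$ propagates at unit speed. This has two standard consequences [CGT].

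**(L1)** If $F$ is a Schwartz function and $\hat F$ is supported in $[-R,R]$, then the kernel of $F(D)$ at $(z,z)$ depends only on the $R$-neighbourhood of $z$, together with any tip or boundary conditions there.

**(L2)** If a ball of fixed radius about $z$ is relatively compact in the regular part, then for $t\le1$ the heat kernel $e_t(z,z)$ has the usual local expansion $\sum_ja_j(z)t^{j-n/2}$. The coefficients and remainders are bounded in terms of the geometry of that ball alone.

**Lemma 7.1.** *Let $Z$ carry an admissible metric, and let $t\to0$.*

*(a) $\operatorname{Tr}e^{-t\Delta}=O(t^{-n/2})$.*

*(b) Let $n$ be odd, and let $B$ be a smooth bundle endomorphism with $|B|=O(x)$ at the tips. Then*
$$\operatorname{Str}(Be^{-t\Delta})=\sum_{0\le j<n/2}\beta_j\,t^{j-n/2}+O(t^{1/2}|\log t|).$$

*Both estimates are uniform in compact smooth families.*

*Proof.* Put $\epsilon=\sqrt t$. We first show that
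$$\operatorname{Tr}\big(1_{x\le\epsilon}\,e^{-t\Delta}\big)=O(1).\tag{7.1}$$
Choose a Schwartz function $F(\xi)\ge e^{-\xi^2}$ with $\hat F$ supported in $[-1,1]$. A large multiple of $\psi*e^{-\xi^2}$ will do, where $\psi\ge0$ is even and nonzero and $\hat\psi\in C_c^\infty(-1,1)$.

Rescale lengths by $1/\epsilon$, so that $\epsilon D$ becomes $D$. With $y=x/\epsilon$ the warping function is $yH(\epsilon y)$. Extend it from $y\le5/2$ to an admissible warping function on $(0,\pi)$, comparable with $\sin y$ uniformly in $\epsilon$. Let $D_\epsilon$ be the resulting operator on $\Sigma$. By (L1), the trace in (7.1) is at most $\operatorname{Tr}F(D_\epsilon)$. This is bounded, by (2.2) and Proposition 4.2.

At a point with $x\ge\epsilon$, rescale lengths by $1/x$. The ball of radius $\frac12$ then has uniformly bounded geometry, and the time becomes $t/x^2\le1$. So (L2) gives $|e_t(z,z)|=O(t^{-n/2})$, which together with (7.1) proves (a). For odd $n$, (L2) also gives
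$$|a_j|=O(x^{-2j}),\qquad\Big|e_t(z,z)-\sum_{j<n/2}a_jt^{j-n/2}\Big|=O(t^{1/2}x^{-n-1}).$$
Now integrate against $B$, noting that $|B|\,d\mathrm{vol}=O(x^n)\,dx$. The remainder contributes $O(t^{1/2}|\log t|)$. Extending the integrals of the terms $a_jt^{j-n/2}$ over $x\le\epsilon$ costs $O(\epsilon)$. By (7.1), the true contribution of $x\le\epsilon$ is also $O(\epsilon)$. ∎

In particular §2.2 applies to $Z$.

## 8. Variation of the torsion

The following is the variation formula of Ray and Singer [RS], in a form that allows the domain of $\Delta$ to move.

**Lemma 8.1.** *In the setting of §2.2, let the inner product depend analytically on $u$, in operator norm, with derivative $\langle B_u\cdot,\cdot\rangle_u$. Let the inner product of $K$ vary as in (T2), and keep fixed the map induced by $\mathcal A$ in cohomology. Suppose that, locally uniformly in $u$,*
$$\operatorname{Str}(B_ue^{-t\Delta_u})=(\text{a finite combination of negative powers of }t)+\beta(u)+O(t^{1/4}).$$
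*If the torsion exists for one $u$, then it exists for all $u$, and*
$$\delta_{u_1}-\delta_{u_0}=\frac12\int_{u_0}^{u_1}\big(\operatorname{Str}B_K-\beta(u)\big)\,du.$$

*Proof.* The inverse of $d$ is a fixed compact operator from $\operatorname{im}d$ to $L^2/\ker d$, and only the norms of these two spaces vary. By analytic perturbation theory [Ka, Ch. VII], the eigenvalues in (2.2) are piecewise analytic in $u$. For a suitable orthonormal basis of coexact eigenforms $\omega$ they satisfy
$$\dot\lambda/\lambda=\lambda^{-1}\langle B\,d\omega,d\omega\rangle-\langle B\omega,\omega\rangle.$$
This is bounded by $2\|B\|$, so for large $\operatorname{Re}s$ we may sum over the eigenvalues:
$$\mathfrak t_{u_1}(s)-\mathfrak t_{u_0}(s)=-\frac s{2\Gamma(s)}\int_{u_0}^{u_1}\!\!\int_0^\infty t^{s-1}\Big(\operatorname{Str}(Be^{-t\Delta})-\operatorname{Str}(BP_{\mathcal H})\Big)\,dt\,du.$$
Here $P_{\mathcal H}$ is the harmonic projection. The right side continues to $\operatorname{Re}s>-\frac14$, with derivative $-\frac12\int(\beta-\operatorname{Str}(BP_{\mathcal H}))\,du$ at $0$.

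The norm of $\mathcal H$ is the quotient norm on cohomology. So by (T2), $\log\tau$ changes by $\frac12\int(\operatorname{Str}(BP_{\mathcal H})-\operatorname{Str}B_K)\,du$. Subtracting gives the formula. ∎

**Proposition 8.2.** *If $T_{\mathfrak p}(Z)$ exists for one admissible metric, then it exists for all of them, and $\delta(Z)$ is the same for all.*

*Proof.* Join two admissible metrics by a segment, which consists of admissible metrics. Then $B_K=0$ and $B=\star^{-1}\dot\star$. Near a tip, on forms of degree $q$ along $W$,
$$B=(m-2q)\,\partial_u\log H_u=O(x).$$
If $n$ is odd, Lemma 7.1(b) gives the required expansion with $\beta=0$. If $n$ is even, $\star$ preserves parity, commutes with $\Delta$ and anticommutes with $B$. So $\operatorname{Str}(Be^{-t\Delta})=0$. ∎

## 9. The glueing formula

The method of this section is that of [Vi] and [Le]. Fix metrics on $C$ and $Y$ that equal $dx^2+\tilde g$ on collars of $W$, and use them on all three spaces $Z=P_1\cup_WP_2$. Identify the two collars by reflection.

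For $0\le\theta\le\pi/2$, define a Hilbert complex $d_\theta$ on pairs $(\omega_1,\omega_2)\in L^2(P_1)\oplus L^2(P_2)$. Keep the conditions at the tips, and at $W$ impose

- the absolute (maximal) condition on $\cos\theta\,\omega_1+\sin\theta\,\omega_2$;
- the relative (minimal) condition on $\sin\theta\,\omega_1-\cos\theta\,\omega_2$.

Let $K_\theta\subset K(P_1)\oplus K(P_2)$ be the subcomplex defined by $\sin\theta\,c_1|_W=\cos\theta\,c_2|_W$, with the induced inner product. The proof of Proposition 5.1 applies unchanged to $d_\theta$ and $K_\theta$.

At $\theta=\pi/4$ we have the complex of $Z$. At $\theta=0$ we have the absolute complex of $P_1$ plus the relative complex of $P_2$, and at $\theta=\pi/2$ the reverse.

Rotate the pair $(\omega_1,\omega_2)$ through the angle $\theta\chi(x)$, where $\chi$ is a cutoff on the collar equal to $1$ near $W$. This gives a unitary equivalence
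$$D_\theta\cong D_0+\theta V,\qquad V\text{ bounded and self-adjoint.}\tag{9.1}$$
By Lemma 7.1(a) at $\theta=\pi/4$, the counting functions are therefore polynomially bounded, uniformly in $\theta$.

Fix a degree. Write $h_{\rm abs}(P)$ and $h_{\rm rel}(P)$ for the heat traces of a piece in that degree, and $\equiv$ for equality up to $O(t^\infty)$, uniformly in $\theta$. The function $e^{-t\xi^2}$ differs by $O(t^\infty)$, in the Schwartz topology, from one whose Fourier transform has small fixed support. So (L1) gives
$$\operatorname{Tr}(1_{P_2}e^{-t\Delta_\theta})\equiv\sin^2\!\theta\;h_{\rm abs}(P_2)+\cos^2\!\theta\;h_{\rm rel}(P_2),\tag{9.2}$$
and the same for $P_1$ with sine and cosine exchanged. Also by (L1), $h_{\rm abs}-h_{\rm rel}$ depends only on the collar, up to $O(t^\infty)$. Adding the two formulas,
$$\operatorname{Tr}e^{-t\Delta_\theta}\equiv\frac12\sum_{i=1,2}\big(h_{\rm abs}(P_i)+h_{\rm rel}(P_i)\big).\tag{9.3}$$

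**Theorem 9.1.** *The torsion $T_{\mathfrak p}(X)$ exists, and $2\delta(X)=\delta(\Sigma)+\delta(2Y)$.*

*Proof.* The torsion exists for the smooth manifold $2Y$, and for $\Sigma$ by Theorem 6.1 and Proposition 8.2. By (9.3), twice the heat trace of $X$ is the sum of those of $\Sigma$ and $2Y$, up to $O(t^\infty)$. So the torsion exists for $X$, and by (9.3) again for every $d_\theta$. Let $\delta_\theta(P_1,P_2)$ be the invariant of $d_\theta$ and $K_\theta$.

*Step 1: $\delta_\theta$ is constant for $0<\theta<\pi/2$.* The map $(\omega_1,\omega_2)\mapsto(\omega_1,\tan\theta\,\omega_2)$ identifies the complexes at $\pi/4$ with those at $\theta$, and commutes with $\mathcal A$. It multiplies the inner products over $P_2$ by $e^u=\tan^2\theta$. So we may apply Lemma 8.1 with $B=1_{P_2}$.

By (9.2) and the McKean–Singer formula,
$$\beta=\sin^2\!\theta\;\chi(K(P_2))+\cos^2\!\theta\;\chi(K(P_2,W))=\chi(K(P_2,W))+\sin^2\!\theta\;\chi(K(W)).$$
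The basis cochains of $K(P_1,W)$, $K(P_2,W)$ and $K(W)$ have squared norms $1$, $e^u$ and $1+e^u$. The logarithmic derivatives are $0$, $1$ and $\sin^2\theta$. Hence $\operatorname{Str}B_K=\beta$.

*Step 2: $\delta_\theta$ is continuous at $\theta=0$.* Choose $a>0$ outside the spectrum of $\Delta_0$, and use (2.3).

By (9.1), for small $\theta$ the complexes $F_a$ have orthonormal bases and differentials that vary continuously in $L^2$. By elliptic estimates, the bases also vary continuously in $C^\infty$ away from the tips. So the matrix of $\mathcal A:F_a\to K_\theta$ is continuous, and by (T1) so is $\tau(\mathcal A|_{F_a})$.

Let $\eta_q(t,\theta)$ be the sum of $e^{-t\lambda}$ over the eigenvalues $\lambda>a$ of $\Delta_\theta^{(q)}$, minus the same sum for $\theta=0$. It is uniformly $O(t)$ as $t\to0$, by (9.3) and because $\dim F_a^q$ is constant. It decays exponentially as $t\to\infty$, uniformly in $\theta$. By (9.1) it tends to $0$ with $\theta$ for each $t$. Dominated convergence gives
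$$\log T_{>a}(\theta)-\log T_{>a}(0)=\frac12\sum_q(-1)^qq\int_0^\infty\eta_q(t,\theta)\,\frac{dt}t\longrightarrow0.$$

*Step 3.* The complex $K_{\pi/4}$ is $K(Z)$ with the basis cochains of $W$ given norm $\sqrt2$. Hence
$$\delta(Z)+\tfrac k2\chi(W)\log2=\delta_{\pi/4}(P_1,P_2)=\delta_0(P_1,P_2).$$
Finally, $\delta_0(C,Y)+\delta_0(Y,C)=\delta_0(C,C)+\delta_0(Y,Y)$, because both sides belong to the same direct sum of four complexes. ∎

## 10. The Cheeger–Müller theorem for a space with a conical singularity

**Theorem 10.1.** *Let $X=C\cup_WY$ carry an admissible metric, let $\rho:\pi_1(X)\to O(k)$, and let $\mathfrak p$ be $\mathfrak m$ or $\mathfrak m^c$.*

*If $\dim W=2p$, then*
$$\log T_{\mathfrak p}(X)=\log I^{\mathfrak p}\tau_{RS}(X)+k\big(A_{\mathrm{comb},\mathfrak p}(W)+A_{\mathrm{analy}}(W)\big).$$

*If $\dim W=2p-1$, then*
$$0=\log T_{\mathfrak p}(X)=\log I^{\mathfrak p}\tau_{RS}(X)+(-1)^p\,\frac k2\log\#TH_{p-1}(W;\mathbb Z).$$
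*In this case the two torsions agree, and are both trivial, exactly when $H_{p-1}(W;\mathbb Z)$ is torsion free.*

*Proof.* By Proposition 8.2 we may use the metrics of §9. Theorems 9.1 and 2.1 give $2\delta(X)=\delta(\Sigma)$. Proposition 8.2 and Theorem 6.1 give $\delta(\Sigma)=2kA(W)$. When $n$ is even, the Hodge star gives $\mathfrak t\equiv0$ on $X$, as it did on $\Sigma$. ∎

The first formula is that of [HS], with the rank $k$ written out.

**Remark 10.2.** In [HS] the second formula appears without its last term. The term is lost where the intersection torsion of the cone is identified with the square root of the torsion of $W$ [HS, §7]. By (3.1), duality pairs $TH_{p-1}$ with itself, so that identification fails by a power of $O_{p-1}^{1/2}$.

Here is a direct counterexample to the uncorrected statement. Let $Y$ be the disc bundle of Euler number $2$ over $S^2$, so that $W=\mathbb{RP}^3$, and let $\rho$ be trivial of rank one. The integral homology of $\mathsf I(X)$ is $\mathbb Z,0,\mathbb Z,0,\mathbb Z$, generated in degree $2$ by the zero section. In (T3), degrees $0$ and $4$ contribute $\operatorname{vol}(X)^{1/2}$ and $\operatorname{vol}(X)^{-1/2}$, which cancel.

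A unit harmonic $2$-form $\omega$ satisfies $\star\omega=\pm\omega$, so $|\int\omega\wedge\omega|=1$. It is cohomologous to $cU$, where $U$ is a Thom form, and hence $2c^2=1$. Its period on the zero section is $2c=\pm\sqrt2$. Therefore $I^{\mathfrak p}\tau_{RS}(X)=2^{-1/2}$, while $T_{\mathfrak p}(X)=1$.

The statement of [HS] does hold for every odd dimensional $W$ if one element of the basis of $G_p$ is multiplied by $O_{p-1}^{1/2}$.

The version with boundary, which in [HS] includes the cone itself, follows from the same proof. Here we quote the theorem of Brüning and Ma [BM]. For a compact smooth manifold with boundary $\partial$, a flat orthogonal bundle of rank $k$, and absolute or relative conditions, it states that
$$\delta=\tfrac k4\chi(\partial)\log2+A_{\rm BM}(\partial).$$
The term $A_{\rm BM}(\partial)$ is the integral over $\partial$ of a density determined locally by the metric, the rank and the boundary condition.

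**Corollary 10.3.** *Let $Y$ have further boundary components $\partial X$, carrying absolute or relative conditions. Then*
$$\delta(X)=kA(W)+\tfrac k4\chi(\partial X)\log2+A_{\rm BM}(\partial X).$$
*Taking $Y$ to be a collar gives the formula for a bounded cone with any warping function.*

*Proof.* Repeat §§5 and 7–9, keeping the metric and the condition fixed near $\partial X$. The only change is in Proposition 8.2 for even $n$, where $\star$ exchanges the two conditions on $\partial X$. Since $B$ vanishes near $\partial X$, (L1) still gives $\operatorname{Str}(Be^{-t\Delta})=O(t^\infty)$. Thus $2\delta(X)=2kA(W)+\delta(2Y)$, and $2Y$ is a smooth manifold bounded by two copies of $\partial X$. ∎

## Appendix A. Two lemmas on zeta regularisation

**Lemma A.1.** *Let $(\nu)$ be a sequence of positive numbers. Suppose that $\zeta(s)=\sum\nu^{-s}$ converges for large $\operatorname{Re}s$, continues meromorphically to $\mathbb C$, and is regular at $0,2,4,\dots$. If $|b|<\min\nu$, then*
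$$\sum(\nu^2-b^2)^{-s}\qquad\text{and}\qquad\sum\big[(\nu-b)^{-s}+(\nu+b)^{-s}\big]$$
*are meromorphic, are regular at $0$, and have the same derivative there.*

*Proof.* Write $(s)_i=s(s+1)\cdots(s+i-1)$. By the binomial series the two functions are
$$\zeta(2s)+\sum_{i\ge1}\frac{(s)_i}{i!}\,b^{2i}\zeta(2s+2i),\qquad2\zeta(s)+2\sum_{i\ge1}\frac{(s)_{2i}}{(2i)!}\,b^{2i}\zeta(s+2i).$$
The tails converge locally uniformly. Both derivatives at $0$ equal $2\zeta'(0)+\sum_{i\ge1}b^{2i}\zeta(2i)/i$. ∎

**Lemma A.2.** *Let $m$ be even. Let $\mu$ run over the coexact modes of degree $q$, and let $j\ge0$. Then the numbers $\nu=\mu+j+\frac12$ satisfy the hypotheses of Lemma A.1 with $b=\alpha_q\pm\frac12$.*

*Proof.* The bound on $b$ holds because $\mu>|\alpha_q|$.

The heat trace on the coexact $q$-forms of $W$ is an alternating sum of full heat traces and constants. Since $m$ is even, it has an expansion in integer powers of $t$, and so does $\sum e^{-t\mu^2}$. Hence $\zeta_q(s)=\sum\mu^{-s}$ is meromorphic and regular at the odd integers.

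The midpoint Euler–Maclaurin formula gives, with polynomials $c_i$ and locally uniformly in $s$,
$$\sum_{j\ge0}\big(\mu+j+\tfrac12\big)^{-s}=\frac{\mu^{1-s}}{s-1}+\sum_{i=1}^Ic_i(s)\,\mu^{1-s-2i}+O\big(\mu^{-1-\operatorname{Re}s-2I}\big).$$
Summing over $\mu$,
$$\zeta(s)=\frac{\zeta_q(s-1)}{s-1}+\sum_{i=1}^Ic_i(s)\,\zeta_q(s+2i-1)$$
up to a function holomorphic for $\operatorname{Re}s>m-1-2I$. So $\zeta$ is meromorphic and regular at the even integers. ∎

## References

- [ARS] P. Albin, F. Rochon, D. Sher, *A Cheeger–Müller theorem for manifolds with wedge singularities*, Anal. PDE 15 (2022), 567–642.
- [BL] J. Brüning, M. Lesch, *Hilbert complexes*, J. Funct. Anal. 108 (1992), 88–132.
- [BM] J. Brüning, X. Ma, *An anomaly formula for Ray–Singer metrics on manifolds with boundary*, Geom. Funct. Anal. 16 (2006), 767–837; *On the gluing formula for the analytic torsion*, Math. Z. 273 (2013), 1085–1117.
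- [C1] J. Cheeger, *Analytic torsion and the heat equation*, Ann. of Math. 109 (1979), 259–322.
- [C2] J. Cheeger, *On the Hodge theory of Riemannian pseudomanifolds*, Proc. Sympos. Pure Math. 36 (1980), 91–146.
- [C3] J. Cheeger, *Spectral geometry of singular Riemannian spaces*, J. Differential Geom. 18 (1983), 575–657.
- [CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982), 15–53.
- [Da] A. Dar, *Intersection R-torsion and analytic torsion for pseudomanifolds*, Math. Z. 194 (1987), 193–216.
- [Do] J. Dodziuk, *Eigenvalues of the Laplacian on forms*, Proc. Amer. Math. Soc. 85 (1982), 437–443.
- [HS] L. Hartmann, M. Spreafico, *Intersection torsion and analytic torsion of spaces with conical singularities*, arXiv:2001.07801.
- [HS0] L. Hartmann, M. Spreafico, *An extension of the Cheeger–Müller theorem for a cone*, arXiv:1008.2987.
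- [HS1] L. Hartmann, M. Spreafico, *The analytic torsion of the finite metric cone over a compact manifold*, arXiv:1308.5455.
- [HS2] L. Hartmann, M. Spreafico, *On the anomaly terms in Cheeger–Müller theorem on spaces with conical singularities*, arXiv:2209.06663.
- [Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
- [Le] M. Lesch, *A gluing formula for the analytic torsion on singular spaces*, Anal. PDE 6 (2013), 221–256.
- [Lu] U. Ludwig, *An extension of a theorem by Cheeger and Müller to spaces with isolated conical singularities*, Duke Math. J. 169 (2020), 2501–2570.
- [MaV] R. Mazzeo, B. Vertman, *Analytic torsion on manifolds with edges*, Adv. Math. 231 (2012), 1000–1040.
- [Mi] J. Milnor, *Whitehead torsion*, Bull. Amer. Math. Soc. 72 (1966), 358–426.
- [Mü] W. Müller, *Analytic torsion and R-torsion of Riemannian manifolds*, Adv. Math. 28 (1978), 233–305.
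- [MV] W. Müller, B. Vertman, *The metric anomaly of analytic torsion on manifolds with conical singularities*, arXiv:1004.2067.
- [Ra] D. B. Ray, *Reidemeister torsion and the Laplacian on lens spaces*, Adv. Math. 4 (1970), 109–126.
- [RS] D. B. Ray, I. M. Singer, *R-torsion and the Laplacian on Riemannian manifolds*, Adv. Math. 7 (1971), 145–210.
- [Ve] B. Vertman, *Analytic torsion of a bounded generalized cone*, arXiv:0808.0449.
- [Vi] S. M. Vishik, *Generalized Ray–Singer conjecture. I. A manifold with a smooth boundary*, Comm. Math. Phys. 167 (1995), 1–102.
- [WY] L. Weng, Y. You, *Analytic torsions of spheres*, Internat. J. Math. 7 (1996), 109–125.
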